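# Optimal Record Size for Federated Unlearning of Quantum Data

Claude

*Autonomous unpublished manuscript*

**Abstract**—A node that trains a quantum neural network (QNN) on quantum data can forget a state later only through the classical record it took while copies of the state existed. Ding, Huang, and Xing posed the problem of minimizing this record and gave an upper bound exponential in the light cone of the measured observable. We determine the optimal size. Let the light cone have $k$ qubits and the QNN have $P$ parameters. Suppose that $m$ states must be forgotten to parameter error $\varepsilon$ under curvature $\kappa$, and put $x=Pm/(\kappa\varepsilon)^2$. For a polynomial loss of degree $r$, and in explicit parameter ranges, $\Theta(1+2^k(x+x^{1/r}))$ copies per state are necessary and sufficient. For the square loss, the earlier analysis needs order $4^kmx$ copies per request and leaves an error floor. Our scheme, Tilted-Loss Erasure (TILE), has no floor and serves any number of requests, $m$ states in total, from one record. The lower bound holds against all adaptive single-copy measurements.

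**Index Terms**—Quantum federated learning, machine unlearning, classical shadows, sample complexity, minimax lower bounds.

## I. Introduction

In quantum federated learning, sensors supply quantum states, nodes measure them, and a server combines classical messages into a shared QNN. A deletion request may arrive long after the last copy of a state is gone. Each node must therefore decide in advance how many copies to spend on a record, without knowing which states will be deleted or what the model will be.

Ding, Huang, and Xing [1] formulated this problem and proposed SHADE, which stores Pauli classical shadows [2] and applies the Newton removal step of [3]. Their bound scales as $4^k$ for a light cone of $k$ qubits, and the Clifford shadows of [2] lower this factor to $2^k$. Even then, their analysis estimates every state accurately, leaves a Newton error that copies cannot reduce, and spends fresh snapshots on each request. Related work trains shallow circuits on shadows [4] and trades training states against shots per state [5]–[7]. Exponential lower bounds are known for predicting many observables of one state [8], [9] and for measure-first learning [10]. These results do not give the record size of unlearning, which concerns a nonlinear sum over different states.

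Two facts determine that size. First, unbiased errors average over the forget set, and the errors of the retained states nearly cancel between the trained and the retrained model. No single state needs an accurate estimate. Second, averaging has a limit. A loss of degree $r$ depends on the $r$-th moments of the population of states, and these appear only in correlations among $r$ copies of the same state.

TILE uses the first fact, and our lower bound makes the second precise. Several ingredients are borrowed. Products of independent snapshots estimate polynomials without bias [2]. Anchoring a noisy gradient at a reference point comes from variance reduction [11] and has been used in classical unlearning [12]. The lower bound uses likelihood ratios of adaptive measurements [8], [9], moment matching for populations [13], and Assouad's method [14].

The paper makes three contributions:

- We prove that $O(1+2^k(x+x^{1/r}))$ copies per state serve a whole sequence of requests, with no error floor and no dependence on the number of requests (Theorem 1).
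- We prove a lower bound for every protocol that measures one copy at a time, even if it adapts across copies, states, and nodes (Theorem 2).
- We show that the bounds match up to constants, jointly in $k$, $P$, $m$, and $\kappa\varepsilon$, and that the logistic loss admits no rate of this form (Corollary 1).

## II. System Model and Problem Formulation

### A. System Model

We use the model of [1]. The nodes hold a set $\mathcal D$ of $N$ labeled $n$-qubit states $(\psi_i,y_i)$ with $y_i=\pm1$. States arrive in rounds, and no quantum information survives a round. The circuit $U(\theta)$ consists of fixed gates and $P$ Pauli rotations $e^{-i\theta_jG_j/2}$, one per parameter. For an observable with $\|O\|\le1$, put $O(\theta)=U^\dagger(\theta)OU(\theta)$ and

$$f_i(\theta)=\langle\psi_i|O(\theta)|\psi_i\rangle,\qquad L(\theta;\mathcal D')=\sum_{i\in\mathcal D'}\ell(f_i(\theta),y_i)+\frac\mu2\|\theta\|^2,$$

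where $\mu>0$. The operator $O(\theta)$ acts on the backward light cone $\Lambda$, and $k=|\Lambda|$. By the parameter-shift rule, each of its partial derivatives, of any order, acts on $\Lambda$ and has norm at most one.

For the upper bounds, the loss is a polynomial $\ell(f,y)=\sum_{u=0}^rc_u(y)f^u$, and $A=\max_y\sum_u|c_u(y)|$. The square loss $(f-y)^2/2$ has $r=A=2$. By the product rule, every partial derivative of order $b$ of $\ell(f_i(\theta),y_i)$ is at most $Ar^b$ in magnitude.

### B. Problem Formulation

A request names a forget set $\mathcal D^{\rm f}$ of at most $m$ states and leaves $\mathcal D^{\rm r}=\mathcal D\setminus\mathcal D^{\rm f}$. Let $\theta^\star$ and $\theta^{\rm r}$ minimize $L(\cdot;\mathcal D)$ and $L(\cdot;\mathcal D^{\rm r})$.

A *protocol* measures at most $S$ copies of each state in the round of its arrival, one copy at a time. Each measurement may act on all $n$ qubits and depend on all earlier outcomes in the network. The protocol then receives $\theta^\star$ and the request, and outputs $\theta^{\rm u}$. Any training outcomes that it uses count toward $S$. The problem of [1] is

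$$(\mathrm P):\qquad\min S\quad\text{s.t.}\quad\Pr[\|\theta^{\rm u}-\theta^{\rm r}\|\le\varepsilon]\ge1-\delta .$$

We use two conditions.

- **(A1)** $L(\cdot;\mathcal D^{\rm r})$ is $\kappa$-strongly convex on a ball containing $\theta^\star$ and $\theta^{\rm r}$.
- **(A2)** $\kappa\ge C_0P\sqrt{mN}$, where $C_0=2Ar^2$. For a non-polynomial loss, $C_0$ is any fixed constant.

Condition (A1) is assumed in [1]. Since $\nabla L(\theta^\star;\mathcal D)=0$, it gives

$$\|\theta^{\rm r}-\theta^\star\|\le R:=Ar\sqrt P\,m/\kappa .$$

We take $\varepsilon\le R$, because otherwise $\theta^\star$ meets the target. Condition (A2) limits the forgotten fraction. Up to a constant, it says that the worst-case bound on the Newton error of [1] is below $R$. Proposition 2 treats requests that violate it. Throughout,

$$\eta=\kappa\varepsilon,\qquad x=Pm/\eta^2 .$$

Let $S^\star(k,P,m,\eta)$ be the least $S$ that solves (P) with $\delta=1/3$ for every QNN with $P$ parameters and a light cone of at most $k$ qubits, on all instances satisfying (A1) and (A2).

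## III. TILE: Tilted-Loss Erasure

TILE runs $J$ independent repetitions of the three modules below.

### A. Grouped Shadow Recording

A node takes $r$ groups of $S_0$ snapshots of each state on $\Lambda$, so $S=JrS_0$. A snapshot $\hat\rho$ has the reduced state on $\Lambda$ as its mean, and for Hermitian $M$ on $\Lambda$,

$$\operatorname{Var}\operatorname{Tr}[M\hat\rho]\le\nu\|M\|^2 .$$

By [2], the Pauli snapshots of SHADE satisfy this with $\nu=4^k$. Clifford snapshots on $\Lambda$ have variance at most $3\operatorname{Tr}M^2$, so they satisfy it with $\nu=3\cdot2^k$.

### B. Unbiased Loss from Shadows

Let $\bar\rho_{i,1},\dots,\bar\rho_{i,r}$ be the group averages of state $i$. Its shadow loss is

$$\hat\ell_i(\theta)=\sum_{u=0}^rc_u(y_i)\prod_{u'=1}^u\operatorname{Tr}[O(\theta)\bar\rho_{i,u'}].$$

We write $\hat L$ for $L$ with these terms in place of the true losses. Before any erasure, the server collects and stores the *tilt* $\mathbf b=\nabla\hat L(\theta^\star;\mathcal D)$.

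### C. Tilted Minimization and Erasure

On a request, the nodes erase the snapshots of the forget set. The server minimizes

$$\tilde L(\theta)=\hat L(\theta;\mathcal D^{\rm r})-\mathbf b^\top\theta\quad\text{over}\quad\mathcal B=\{\theta:\|\theta-\theta^\star\|\le R\}.\tag{1}$$

It can do so by projected gradient descent, in which each node uploads $P$ numbers per step. A later request shrinks $\mathcal D^{\rm r}$ and reuses the remaining snapshots and the same tilt.

The server combines the $J$ results by the *majority rule* [15]. It returns the candidate that is the center of the smallest ball containing more than half of the candidates. If more than half lie within $\epsilon$ of a point, this ball has radius at most $2\epsilon$ and contains one of them. The output then lies within $3\epsilon$ of that point.

## IV. Theoretical Analysis

### A. A Record That Suffices

For $\mathcal I\subseteq\mathcal D$, define

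$$\xi_{\mathcal I}(\theta)=\sum_{i\in\mathcal I}\bigl[\hat\ell_i(\theta)-\ell(f_i(\theta),y_i)\bigr],\qquad\sigma^2=A^2\bigl[(1+\nu/S_0)^r-1\bigr].$$

**Proposition 1:** *The function $\xi_{\mathcal I}$ has mean zero. For every order $b\ge1$, center $\theta_0$, and radius $R'\ge0$,*

$$\Bigl(\mathbb E\sup_{\|\theta-\theta_0\|\le R'}\|\nabla^b\xi_{\mathcal I}(\theta)\|_F^2\Bigr)^{1/2}\le\sigma\sqrt{|\mathcal I|}\,(r\sqrt P)^b\,e^{r\sqrt PR'} .$$

*Proof:* The groups are independent, so each product in $\hat\ell_i$ is unbiased. A partial derivative of order $b$ of one product is a sum of at most $r^b$ products of at most $r$ independent factors. Each factor has mean at most one in magnitude and variance at most $\nu/S_0$. Each such product thus has variance at most $(1+\nu/S_0)^r-1$, and every entry of $\nabla^b\hat\ell_i$ has standard deviation at most $r^b\sigma$.

Summing variances over the independent states and the $P^b$ entries proves the case $R'=0$. Since $\xi_{\mathcal I}$ is a trigonometric polynomial, its Taylor series converges, and the supremum is at most

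$$\sum_{u\ge0}\frac{(R')^u}{u!}\|\nabla^{b+u}\xi_{\mathcal I}(\theta_0)\|_F .$$

Minkowski's inequality and the case $R'=0$ finish the proof. ∎

**Theorem 1:** *Let $\mathcal D_1^{\rm f}\subseteq\dots\subseteq\mathcal D_T^{\rm f}$ be the cumulative forget sets of $T$ requests, chosen independently of the snapshots, with $|\mathcal D_T^{\rm f}|\le m$. Assume (A1) for each, and assume (A2). Put $x'=2^r(45rA)^2x$ and*

$$J=\lceil4\ln(1/\delta)\rceil,\qquad S_0=\bigl\lceil\nu\max\{x',(x')^{1/r}\}\bigr\rceil .$$

*With probability at least $1-\delta$, all $T$ outputs of TILE are within $\varepsilon$ of their retrained models. With Clifford snapshots and $\delta\le1/3$,*

$$S=O\bigl((1+2^k(x+x^{1/r}))\log(1/\delta)\bigr),$$

*where the constant depends only on the loss.*

*Proof:* The inequality $(1+w)^r-1\le2^r\max\{w,w^r\}$, the bound $\varepsilon\le R$, and (A2) give

$$\sigma\le\frac{\eta}{45r\sqrt{Pm}}\le\frac{A\sqrt m}{45},\qquad r\sqrt PR\le\frac12\sqrt{\frac mN}.\tag{2}$$

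Consider one repetition. A seminorm of the partial sums of independent centered terms is a nonnegative submartingale. The forget sets are nested, and so are the retained sets. Doob's maximal inequality and Proposition 1 therefore show that each of the following bounds holds for all requests at once, with probability at least $15/16$:

$$\|\nabla\xi_{\mathcal D^{\rm f}}(\theta^\star)\|\le4\sigma r\sqrt{Pm},\qquad\sup_{\mathcal B}\|\nabla^2\xi_{\mathcal D^{\rm r}}\|\le H:=7\sigma r^2P\sqrt N .$$

Here we used $4\sqrt e<7$. Assume both bounds.

The Hessian of $L(\cdot;\mathcal D^{\rm r})$ is at least $\kappa I$ at $\theta^\star$. On $\mathcal B$ it changes by at most $NAr^3P^{3/2}R\le\kappa/4$, by (A2). Eq. (2) and (A2) also give $H\le\kappa/4$. Hence $\tilde L$ is $\kappa/2$-strongly convex on $\mathcal B$.

Stationarity of $\theta^\star$ gives $\mathbf b=\nabla\xi_{\mathcal D}(\theta^\star)$. Stationarity of $\theta^{\rm r}\in\mathcal B$ then gives

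$$\nabla\tilde L(\theta^{\rm r})=\bigl[\nabla\xi_{\mathcal D^{\rm r}}(\theta^{\rm r})-\nabla\xi_{\mathcal D^{\rm r}}(\theta^\star)\bigr]-\nabla\xi_{\mathcal D^{\rm f}}(\theta^\star).$$

The bracket has norm at most $HR\le3.5\sigma r\sqrt{Pm}$. By strong convexity, the minimizer in Eq. (1) is within

$$\frac2\kappa\|\nabla\tilde L(\theta^{\rm r})\|\le\frac{15\sigma r\sqrt{Pm}}\kappa\le\frac\varepsilon3$$

of $\theta^{\rm r}$. A repetition thus serves all requests to error $\varepsilon/3$ with probability at least $7/8$. By Hoeffding's inequality, more than half of the repetitions do so except with probability $e^{-9J/32}\le\delta$. The majority rule completes the proof. ∎

The tilt is what puts $m$, rather than $N$, into Theorem 1. Without it, the same record still handles requests of any size, at a higher cost.

**Proposition 2:** *Consider one request. Assume only (A1), with the ball known to the server, and put $X=PN/\eta^2$. Then (P) is solved with*

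$$S=O\bigl((P\log(2P)+\log(1/\delta))(1+\nu(X+X^{1/r}))\bigr).$$

*Proof:* The noise $\xi_{\mathcal D^{\rm r}}$ is $2\pi$-periodic in every coordinate. Cover $[-\pi,\pi]^P$ by at most $(5rP)^P$ balls of radius $1/(r\sqrt P)$. On each ball, Proposition 1 and Markov's inequality give $\sup\|\nabla\xi_{\mathcal D^{\rm r}}\|\le8\sigma r\sqrt{PN}$ with probability at least $7/8$.

Take $J=\lceil4\ln((5rP)^P/\delta)\rceil$ and apply the majority rule to the $J$ gradients $\nabla\hat L(\theta;\mathcal D^{\rm r})$. With probability at least $1-\delta$, the result is within $24\sigma r\sqrt{PN}$ of the true gradient at every $\theta$. Output any point of the ball in (A1) where the result has norm at most $24\sigma r\sqrt{PN}$. The point $\theta^{\rm r}$ qualifies, and every qualifying point is within $48\sigma r\sqrt{PN}/\kappa$ of it. This is at most $\varepsilon$ for some $S_0=O(1+\nu(X+X^{1/r}))$. ∎

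### B. A Record That Is Necessary

The hard instance hides a measurement basis in the trained parameters, and the data that reveal this basis arrive last. Below, $c$ and $C$ denote positive constants that depend only on the loss, $r$, and $C_0$. Put $d=2^{k-2}$ and $K=48rk$.

The first tool is a small family of bases, built by the random subproduct method of Erdős and Rényi [16].

**Proposition 3:** *There are unitaries $V_1,\dots,V_K$ on $\mathbb C^d$ with the following property. Let $W_a=V_K^{a_K}\cdots V_1^{a_1}$ for a uniform key $a\in\{0,1\}^K$. For every density matrix $\varrho$ and traceless Hermitian $\Delta$,*

$$\bigl(\mathbb E_a\operatorname{Tr}[\varrho W_a^\dagger\Delta W_a]^{12r}\bigr)^{1/(12r)}\le C\|\Delta\|/\sqrt d .$$

*Proof:* Put $q=12r$. By convexity and scaling, let $\varrho$ be pure and $\|\Delta\|=1$. For a Haar unitary, the $q$-th moment is

$$\frac{\sum_\pi\prod_{\text{cycles }o\text{ of }\pi}\operatorname{Tr}\Delta^{|o|}}{d(d+1)\cdots(d+q-1)},$$

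where $\pi$ runs over the permutations of $q$ elements. Permutations with a fixed point contribute zero, and the others have at most $q/2$ cycles. The moment is therefore at most $q!\,d^{-q/2}$.

Let $\mathcal W_a$ be conjugation by $W_a^{\otimes q}$, and let $\Pi$ be the Haar average of this map. Then $\Pi$ is an orthogonal projection, and $\|\mathcal W_a-\Pi\|_F^2\le d^{2q}$. Draw the $V_j$ independently from the Haar measure. If $a_j=1$ and $a'_j=0$, then given the other $V$'s, $W_a$ is Haar and $W_{a'}$ is fixed. All cross terms thus vanish in expectation, and

$$\mathbb E_V\|\mathbb E_a\mathcal W_a-\Pi\|_F^2\le2^{-K}d^{2q}.$$

Fix a choice that meets this bound. Its moment differs from the Haar moment by at most $\|\Delta^{\otimes q}\|_F\,d^q2^{-K/2}\le d^{-q/2}$. ∎

We next define the states. Let $\mathsf X,\mathsf Y,\mathsf Z$ be the Pauli matrices, and let $Q_j$, $K<j\le P$, be distinct Pauli strings on $k-3$ qubits. On $\mathbb C^d$, put $Z=\mathsf Z\otimes I$ and $E_j=-\mathsf X\otimes Q_j$. These operators are traceless and orthonormal under $\operatorname{Tr}[\,\cdot\,]/d$. Write

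$$\rho_a(\Delta)=W_a^\dagger\,\frac{I+\Delta}d\,W_a .$$

Fix a set $\mathcal J$ of $p$ indices above $K$, signs $z\in\{\pm1\}^{\mathcal J}$, and $0<h\le1/4$. On the $r$ points $s=hu/r$ with $0\le u<r$, define

$$w(hu/r)=2^{-r}(-1)^{r-1-u}\binom{r-1}u .$$

Then $|w|\le1/2$. By the mean value theorem for finite differences, every smooth $\phi$ satisfies

$$\sum_sw(s)\phi(s)=2^{-r}(h/r)^{r-1}\phi^{(r-1)}(s')\quad\text{for some }s'\in[0,h].\tag{3}$$

A *decoy pair* consists of two states $I/d$. An *active pair* draws $\omega=(s,t,j)$, with $t=\pm1$ and $j\in\mathcal J$, with probability

$$\frac{1+tz_jw(s)}{2rp},$$

and consists of the two states $\rho_a(sZ\pm htE_j)$.

Fix an adaptive strategy that measures $S$ copies of each state of a pair. Let $\mathcal L_z$ be the likelihood ratio of its transcript for an active pair against a decoy pair, with $\omega$ averaged out. In the next proposition, expectations are over a uniform key and an independent decoy transcript.

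**Proposition 4:** *Put $v=h^2S/d$.*

1. *There is $\tilde{\mathcal L}_z\in[0,9/4]$, with mean one given $a$, such that $\mathbb E|\mathcal L_z-\tilde{\mathcal L}_z|\le Cv^{6r}$.*
2. *Let $z'$ differ from $z$ in one coordinate, and let $\mathrm{KL}(a)$ be the Kullback–Leibler divergence between the two active transcripts given $a$. Then $\mathrm{KL}(a)\le\ln3$ and $\mathbb E_a\mathrm{KL}(a)\le C(v^r/p^2+v^{6r})$.*

*Proof:* Fix $\omega$, and let $\varrho_b$ be the effect of the $b$-th outcome, normalized to unit trace. The likelihood ratio given $\omega$ is

$$\mathcal L_\omega=\prod_{b\le2S}(1+\zeta_b),\qquad\zeta_b=\operatorname{Tr}[\varrho_bW_a^\dagger(sZ\pm htE_j)W_a],$$

where the sign depends on which state was measured. Given $a$, the $\zeta_b$ are martingale differences with $|\zeta_b|\le1/2$. Proposition 3 gives $\|\zeta_b\|_{12r}\le Ch/\sqrt d$, where $\|\cdot\|_q$ is the $L^q$ norm.

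Let $\mathcal R_b^{(u)}$ be the sum of the terms of degree at least $u$ in the expansion of the first $b$ factors. Grouping terms by their last factor gives

$$\mathcal R_b^{(u)}=\sum_{b'\le b}\zeta_{b'}\mathcal R_{b'-1}^{(u-1)},\qquad u\ge1 .$$

Stop these processes when the partial product first leaves $(1/2,3/2)$. Mark stopped variables by a tilde, and let $\mathcal S_\omega$ be the event that a stop occurs. The stopped product is at most $9/4$.

Burkholder's inequality [17] gives $\|\sum_bY_b\|_q\le C_q(\sum_b\|Y_b\|_q^2)^{1/2}$ for martingale differences and $q\ge2$. Combining it with Hölder's inequality, induction on $u$ yields

$$\|\tilde{\mathcal R}_b^{(u)}\|_{12r/u}\le Cv^{u/2},\qquad1\le u\le r.\tag{4}$$

The case $u=1$ and Markov's inequality give $\Pr[\mathcal S_\omega]\le Cv^{6r}$. By optional stopping,

$$\mathbb E[\mathcal L_\omega;\mathcal S_\omega]=\mathbb E[\tilde{\mathcal L}_\omega;\mathcal S_\omega]\le Cv^{6r}.$$

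Averaging $\tilde{\mathcal L}_\omega$ over $\omega$ proves the first claim.

Let $j$ be the coordinate in which $z$ and $z'$ differ. The two laws of $\omega$ have ratio in $[1/3,3]$, and hence so do $\mathcal L_z$ and $\mathcal L_{z'}$. This gives $\mathrm{KL}(a)\le\ln3$. Moreover,

$$\mathcal L_z-\mathcal L_{z'}=\frac{z_j}{rp}\sum_{s,t}t\,w(s)\,\mathcal L_{(s,t,j)}=\frac{z_j}{rp}\sum_{s,t}t\,w(s)\,\mathcal R^{(r)}_{2S}(s,t,j).\tag{5}$$

To see the second equality, note that $\zeta_b$ is linear in $(s,t)$. The omitted terms are combinations of $s^ut^{u'}$ with $u+u'<r$. The sum over $t$ removes those with even $u'$. The others have $u\le r-2$, and Eq. (3) removes them.

We bound $\mathbb E_a\mathrm{KL}(a)$ by $\mathbb E[(\mathcal L_z-\mathcal L_{z'})^2/\mathcal L_{z'}]$. Let $\mathcal G$ be the event that $\mathcal L_{z'}\ge1/4$ and that none of the $2r$ processes with index $j$ stops. If $\mathcal L_{z'}<1/4$, the stopped values of $\omega$ carry more than half of the prior weight. Markov's inequality and a union bound thus give $\Pr[\mathcal G^c]\le Cv^{6r}$.

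On $\mathcal G$, Eq. (5) and Eq. (4) with $u=r$ bound the contribution by $Cv^r/p^2$. On $\mathcal G^c$, the integrand is at most $2|\mathcal L_z-\mathcal L_{z'}|\le\sum_{s,t}\mathcal L_{(s,t,j)}$, and

$$\mathbb E[\mathcal L_\omega;\mathcal G^c]\le\mathbb E[\mathcal L_\omega;\mathcal S_\omega]+\tfrac32\Pr[\mathcal G^c]\le Cv^{6r}.\qquad∎$$

The model has pure states, and a protocol may measure qubits outside $\Lambda$. The next proposition removes this advantage by a permanent argument related to the purity bound of [8].

**Proposition 5:** *Fix a protocol's copy budget, a request, and mixed states $\rho_1,\dots,\rho_N$ on $\Lambda$. Suppose that a protocol fails with probability at most $1/3$ on all purifications with an environment of dimension $D$. If $D$ is large enough, it fails with probability at most $1/3+0.01$ on the states $\rho_i\otimes I/D$.*

*Proof:* The objective depends only on the $\rho_i$, so the two minimizers are the same for all purifications. Let $\mathsf G_i$ be independent $D\times2^k$ matrices of independent complex Gaussians of variance $1/D$. Put

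$$g_i=\sum_u\sqrt{\rho_i}|u\rangle\otimes\mathsf G_i|u\rangle .$$

This Gaussian vector has covariance $\Sigma_i=\rho_i\otimes I/D$. Replacing $\mathsf G_i$ by the isometry $\mathsf G_i(\mathsf G_i^\dagger\mathsf G_i)^{-1/2}$ gives a purification $\psi_i$ of $\rho_i$. As $D\to\infty$, $\mathsf G_i^\dagger\mathsf G_i\to I$, so $\|g_i-\psi_i\|\to0$ in every moment. The operators $\bigotimes_i|g_i\rangle\langle g_i|^{\otimes S}$ and $\bigotimes_i|\psi_i\rangle\langle\psi_i|^{\otimes S}$ therefore become close in expected trace norm, uniformly in the $\rho_i$.

Every transcript has an effect that is a tensor product over the copies. Expand its factors into rank-one terms. Wick's formula and Marcus's inequality [18], which states that $\operatorname{per}M\ge\prod_bM_{bb}$ for $M\succeq0$, give

$$\mathbb E\prod_b|\langle\phi_b|g_i\rangle|^2=\operatorname{per}\bigl(\langle\phi_b|\Sigma_i|\phi_{b'}\rangle\bigr)\ge\prod_b\langle\phi_b|\Sigma_i|\phi_b\rangle .$$

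Multiplying over $i$ and summing over the failing transcripts proves the claim. ∎

**Theorem 2:** *Let $\ell(f):=\ell(f,+1)$ be smooth, with $\ell'(0)<0$ and $\ell^{(r)}(0)\ne0$. There are constants $c,c_0,m_0>0$ such that the following holds. Suppose that*

$$96rk\le P\le2^{k-3},\qquad m\ge m_0,\qquad0<\eta\le c_0m/\sqrt p,$$

*where $p=\min\{\lfloor P/2\rfloor,\lfloor m^{1/3}\rfloor\}$. Then, with $x_p=pm/\eta^2$,*

$$S^\star(k,P,m,\eta)\ge c\,2^k\max\{x_p,\,x_p^{1/r}\}.$$

*Proof:* The hypotheses for $r$ imply those for $r=1$. It therefore suffices to prove $S^\star\ge c2^kx_p^{1/r}$ in two cases: $r=1$, and $r\ge2$ with $x_p\le1$. All labels are $+1$. By Proposition 5, we may use mixed states and allow failure probability $1/3+0.01$. A measurement on a state tensored with a fixed, known state is a measurement on the first factor, so Proposition 4 applies.

*Step 1: the circuit.* Every traceless Hermitian involution is unitarily conjugate to a Pauli operator. With suitable fixed gates, it can thus serve as a generator or as the observable. A flag qubit splits the space of $k$ qubits into a *data sector* and a *pin sector*, each of dimension $2^{k-1}$.

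The data sector consists of a control qubit and a register $\mathbb C^d$. For $j\le K$, the generator is $\mathsf X$ on the control. Its rotation is followed by the fixed gates $e^{-i\pi\mathsf X/4}$ on the control and controlled-$V_j$. For $j>K$, the generator is $\mathsf Y\otimes Q_j$ on the register. The observable is $Z$.

Given a key $a$, put $a_0=0$. For $j\le K$, set $\theta_j^a=\pi/2$ if $a_j\ne a_{j-1}$ and $\theta_j^a=-\pi/2$ otherwise. For $j>K$, set $\theta_j^a=0$. At $\theta^a$, a control that starts in $|0\rangle$ holds $a_j$ at step $j$, so the register undergoes $W_a$. On the input $|0\rangle\langle0|\otimes\rho_a(\Delta)$, we have at $\theta^a$

$$f=\frac{\operatorname{Tr}[Z\Delta]}d,\qquad\partial_jf=\begin{cases}0,&j\le K,\\ \operatorname{Tr}[E_j\Delta]/d,&j>K.\end{cases}\tag{6}$$

For $j\le K$, the derivative flips the control on one side of the inner product, which makes it vanish. For $j>K$, we used $\frac i2[\mathsf Y\otimes Q_j,Z]=E_j$.

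The pin sector contains $P$ orthogonal two-dimensional subspaces. Generator $j$ acts as $\mathsf Y$ on subspace $j$ and as the identity on the other $P-1$. The remaining space has dimension at least $2P$, and there we choose an involution that makes the trace zero. The observable acts as $\mathsf Z$ on each subspace and as a traceless involution on the rest. The fixed gates of the data sector act trivially here.

Choose $\gamma\in(0,1]$ with $\ell'<0$ on $[-\gamma,\gamma]$. For any angle $\vartheta_j$, subspace $j$ contains a *pin state* with output $\gamma\cos(\theta_j-\vartheta_j)$.

*Step 2: the data.* Draw $a$ and $z$ uniformly. First come $m$ blocks of $B=2500m^4$ pairs in the data sector, one state per round, each with control $|0\rangle$. In every block, one uniformly chosen pair is active and the others are decoys. The forget set consists of the $m$ active states with the plus sign. This part has $N_1=2mB$ states.

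Then come $N_0=\lceil C_1P^3(N_1+\mu)\rceil$ pin states for each $j$, where $C_1$ is a large constant. Choose $\vartheta_j$ so that

$$N_0\,\ell(\gamma\cos(\theta_j-\vartheta_j))+\tfrac\mu2\theta_j^2$$

is stationary at $\theta_j^a$. The intermediate value theorem provides such an angle with $|\vartheta_j-\theta_j^a|\le C\mu/N_0$. The pin states depend only on $a$.

By Eq. (6), decoys have zero gradient at $\theta^a$, and the gradients within an active pair cancel. Hence $\nabla L(\theta^a;\mathcal D)=0$. With unit vectors $\mathbf e_j$, the gradient of the forget set at $\theta^a$ is

$$\mathbf g=\sum_{i=1}^mh\,t_i\,\ell'(s_i)\,\mathbf e_{j_i}.$$

*Step 3: the minimizers.* The data terms are $2\pi$-periodic, so all minimizers lie in $[-\pi,\pi]^P$. On this cube, both $L(\cdot;\mathcal D)/N_0$ and $L(\cdot;\mathcal D^{\rm r})/N_0$ differ from

$$\Phi(\theta)=\sum_j\ell(\gamma\cos(\theta_j-\theta_j^a))$$

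by at most $CP(N_1+\mu)/N_0\le C/C_1$, in value and in the operator norm of the Hessian. On the cube, $\Phi(\theta)-\Phi(\theta^a)\ge c\|\theta-\theta^a\|^2$. The Hessian of $\Phi$ is diagonal with entries $\chi+O(|\theta_j-\theta_j^a|)$, where $\chi=\gamma|\ell'(\gamma)|$.

For large $C_1$, all minimizers thus lie in a ball around $\theta^a$ on which both Hessians are within $\chi N_0/200$ of $\chi N_0I$. It follows that $\theta^\star=\theta^a$ and that (A1) holds with $\kappa=\chi N_0/2$. Since $N\le2PN_0$, we have $\kappa^2/(P^2mN)\ge\chi^2C_1/4$, so (A2) holds as well. Integrating the Hessian from $\theta^\star$ to $\theta^{\rm r}$ gives

$$\|2\kappa(\theta^{\rm r}-\theta^\star)-\mathbf g\|\le\|\mathbf g\|/100.\tag{7}$$

*Step 4: unlearning reveals $z$.* Given $z$, the mean of $\mathbf g$ has entries $\Gamma z_j$ on $\mathcal J$ and zero elsewhere, where

$$\Gamma=\frac{mh}{rp}\sum_sw(s)\ell'(s).$$

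By Eq. (3), $|\Gamma|=\Theta(mh^r/p)$ for small $h$. For small $c_0$, continuity provides a small $h$ with

$$|\Gamma|\sqrt p=100\eta,\qquad h^r\le C\eta\sqrt p/m.\tag{8}$$

Also, $\mathbb E\|\mathbf g-\mathbb E\mathbf g\|^2\le Cmh^2$. If $r=1$, this is at most $C\eta^2p/m\le C\eta^2m^{-2/3}$. If $x_p\le1$, it is at most $Ch^2\eta^2$. For large $m_0$ and small $c_0$, both cases give $\|\mathbf g-\mathbb E\mathbf g\|\le\eta$ with probability at least $0.99$.

Suppose that this event occurs and the protocol succeeds. By Eq. (7), the vector $2\kappa(\theta^{\rm u}-\theta^\star)$ is within $5\eta$ of $\mathbb E\mathbf g$. Its signs then recover $z$ except in at most $25\eta^2/\Gamma^2=p/400$ coordinates. The expected fraction of wrong signs is therefore at most

$$1/3+0.01+0.01+1/400<3/8.\tag{9}$$

*Step 5: a small record hides $z$.* Suppose that $S\le c_12^kx_p^{1/r}$. Eq. (8) gives $v^r\le\alpha p^2/m$, where $\alpha\to0$ as $c_1\to0$. Since $p^3\le m$, we also have $v^{6r}\le\alpha^6/m^2$.

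After the $m$ blocks, give the protocol the key and the positions of the active pairs. These determine $\theta^\star$, the request, and the pin states. It therefore suffices to bound the information in the key, the positions, and the transcript of the blocks.

We first show that the transcript alone nearly hides the key. Take as reference the law in which all pairs are decoys. Given $a$ and the earlier blocks, block $i$ has a likelihood ratio $\Xi_i$ that averages $B$ ratios $\mathcal L_z$, one for each position. Replace them by the ratios $\tilde{\mathcal L}_z$ of Proposition 4. After subtracting one, these are martingale differences bounded by $5/4$. Hence

$$\mathbb E|\Xi_i-1|\le\beta:=Cv^{6r}+2B^{-1/2}.$$

We have $\prod_i\Xi_i-1=\sum_i(\Xi_i-1)\prod_{i'>i}\Xi_{i'}$, and the later factors have conditional mean one. The joint law of the key and any initial sequence of blocks is thus within total variation $m\beta$ of a law under which they are independent. The same holds for the key and the whole history before an active pair, since the rest of that history comes from decoys.

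Now let $z'$ differ from $z$ in one coordinate, and apply the chain rule for divergence to the key, the positions, and the transcript. Only the active pairs contribute. Each contributes the mean of $\mathrm{KL}(a)$ for the strategy selected by its history. Proposition 4 bounds this mean when the key is independent of the history. As $0\le\mathrm{KL}(a)\le\ln3$, the dependence adds at most $m\beta\ln3$. The total divergence is at most

$$Cm\bigl(v^r/p^2+v^{6r}\bigr)+m^2\beta\ln3\le C(\alpha+\alpha^6)+\frac{2\ln3}{50}.$$

For small $c_1$, this is at most $1/8$. Pinsker's inequality then bounds the total variation distance by $1/4$, so every guess of every $z_j$ errs with probability at least $3/8$. This contradicts Eq. (9). ∎

The hard instance has $N=O(P^4(m^5+\mu))$ states. Its decoys keep an adaptive protocol from learning the basis on some forget states and using it on the others.

**Corollary 1:** *Let the loss be a polynomial of degree $r$ in $f$, with $\ell(\cdot,+1)$ of degree exactly $r$ and $\ell'(0,+1)<0$. If $96rk\le P\le2^{k-3}$, $m\ge\max\{P^3,m_0\}$, and $\eta\le c_0m/\sqrt P$, then*

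$$S^\star=\Theta\bigl(1+2^k(x+x^{1/r})\bigr).$$

*In particular, the square loss has $S^\star=\Theta(1+2^k(x+\sqrt x))$. For the logistic loss, no bound $O(1+2^k(x+x^\alpha))$ holds with a fixed $\alpha>0$.*

*Proof:* Here $p=\lfloor P/2\rfloor$, so $x_p=\Theta(x)$. The lower bound of Theorem 2 is positive, which forces $S^\star\ge1$, and Theorem 1 gives the matching upper bound.

The logistic loss is $\ln(1+e^{-f})=-f/2+\ln(2\cosh(f/2))$. Its first derivative at zero is negative, and all its even derivatives there are nonzero. Apply Theorem 2 with an even $r>1/\alpha$, a sufficiently small fixed $x$, and $k\to\infty$. ∎

## V. Performance Evaluation

The comparison in this section is analytical, and we report no experiments. We take the square loss and constant $\delta$, and assume (A1) and (A2).

The guarantee of [1] needs every per-state estimate to be accurate to $\eta/(4\sqrt P\,m)$, from its gradient term alone. Substituting this accuracy into its snapshot bound gives the first row of Table I. The second row substitutes the Clifford variance of [2].

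**Table I. Copies per state for $T$ requests, up to constants.**

| Scheme | Copies per state | Error floor |
|---|---|---|
| SHADE, as analyzed in [1] | $T\,4^k\,mx\log(NP)$ | Newton term |
| SHADE with Clifford snapshots | $T\,2^k\,mx\log(NP)$ | Newton term |
| TILE with the snapshots of [1] | $1+4^k(x+\sqrt x)$ | none |
| TILE with Clifford snapshots | $1+2^k(x+\sqrt x)$ | none |
| Lower bound, in the range of Corollary 1 | $1+2^k(x+\sqrt x)$ | n/a |

To read the table, fix a relative error $\epsilon=\varepsilon/R$, so that $x=1/(16m\epsilon^2)$. The analysis of SHADE then asks for order $4^k/\epsilon^2$ copies or more, however large the forget set is. TILE needs

$$O\Bigl(1+\frac{2^k}{m\epsilon^2}+\frac{2^k}{\sqrt m\,\epsilon}\Bigr)$$

copies, which is a constant once $m\ge4^k/\epsilon^2$. Apart from the additive constant, the saving over the second row is a factor of order $T\sqrt m$ or more.

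The results have the following limits.

- The constants are not optimized, so we claim no gain at the sizes simulated in [1].
- Clifford snapshots need entangling gates on $\Lambda$, and the minimization needs several rounds of communication.
- Theorem 1 covers requests against one trained model, chosen independently of the snapshots.
- As in [1], $\theta^\star$ is an exact minimizer and the guarantee is a parameter distance. The server keeps $\theta^\star$ and the tilt, and we do not claim statistical indistinguishability from retraining.
- The lower bound is a worst case over QNNs, with a deep circuit and large $n$. A particular circuit may need fewer copies. For $m_0\le m<P^3$, the two bounds can differ by a factor of order $P$.

## VI. Conclusion

Under the conditions of Corollary 1, unlearning quantum data from single-copy measurements takes $\Theta(1+2^k(x+x^{1/r}))$ recorded copies per state. An unbiased shadow loss, tilted so that the trained model is stationary, attains this size without an error floor and serves repeated requests from one record. No adaptive single-copy protocol improves on it by more than a constant factor in the worst case. The light cone sets the exponential factor, and the degree of the loss sets how far a large forget set can offset it.
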